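\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{{\mathscr{F}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\Sact}{{\mathcal{S}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[Collapse of the Causal Structure]{Collapse of the Causal Structure for Minimizers of the Causal Action with Many Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We analyze the global minimizers of the causal action principle in any spin dimension~$n$ as the number~$f$ of particles tends to infinity. On $m>f$ space-time points with $\log m=o(f^{1/4})$, the minimal action is asymptotic to $1/(2n^3m)$, and pairs of distinct points make a negligible contribution. For general measures there is a phase transition: once the boundedness constraint is relaxed by a fixed factor, the minimal action drops from the order~$f^{-2}$ to below $\exp(-f^{1/10}/c)$. The minimizers are then almost totally spacelike and have superpolynomial covering numbers. For fixed~$f$, we find the infimum of the action in all cases and its rate of decay if~$f=2n$. The conjecture that two-dimensional discrete Dirac spheres are asymptotically optimal is disproved.
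\end{abstract}

\maketitle
\tableofcontents

The causal action principle was proposed as a mechanism which generates space-time together with its causal structure. Finster~\cite{continuum} proved that minimizers exist for every finite number of particles, and he asked for the value of the minimal action and the structure of the minimizers. The motivating conjecture, stated informally in~\cite[Section~1]{lrev}, is that for many particles and space-time points the minimizers approach Dirac seas in Minkowski space. We show that global minimizers behave very differently. In Chapter~\ref{sec1} we state these results and construct extremely large space-times in which almost all pairs of points are spacelike separated. Chapter~\ref{sec2} provides lower bounds for the action and completes the proofs. Chapter~\ref{sec3} treats the opposite limit, in which the number of particles is fixed and the boundedness constraint is removed.

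\section{The Causal Action Principle for Many Particles} \label{sec1}
\subsection{Introduction and Basic Definitions}
Fix the spin dimension~$n\geq 1$ and the number of particles~$f \geq 2n$. By~$\F$ we denote the Hermitian $f\times f$-matrices with at most~$n$ positive and at most~$n$ negative eigenvalues. For~$x,y\in\F$, let~$\lambda_1,\ldots,\lambda_{2n}$ be the non-zero eigenvalues of~$xy$, repeated according to algebraic multiplicity and filled up with zeros. The spectral weight and the Lagrangian are
\[ |xy|=\sum_{i}|\lambda_i|\:,\qquad
\L(x,y)=\sum_i|\lambda_i|^2-\frac{|xy|^2}{2n}=\frac{1}{4n}\sum_{i,j}\big(|\lambda_i|-|\lambda_j|\big)^2 . \]
As in~\cite{cfs}, we call~$x$ and~$y$ {\em spacelike} separated if all~$|\lambda_i|$ agree, that is, if~$\L(x,y)=0$. For a Borel probability measure~$\rho$ on~$\F$ we set
\[ \Sact(\rho)=\iint\L(x,y)\,d\rho(x)\,d\rho(y)\:,\qquad \T(\rho)=\iint|xy|^2\,d\rho(x)\,d\rho(y)\:. \]
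The support of~$\rho$ is interpreted as space-time. We consider two constraints:
\begin{itemize}
\item[(C1)] the {\bf trace constraint} $\int\Tr(x)\,d\rho(x)=1$,
\item[(C2)] the {\bf identity constraint} $\int x\,d\rho(x)=\1/f$.
\end{itemize}
The normalization of~\cite{continuum} is obtained by the rescaling~$x\mapsto fx$, which multiplies~$\Sact$ and~$\T$ by~$f^4$. A probability measure satisfying~(C1) is called {\em admissible}. The stronger condition~(C2) describes fermionic projectors~\cite[Section~3.2]{continuum}. Our objects of study are
\[ \boxed{\quad\begin{aligned}
\Sact_{\min}(C)&=\inf\{\Sact(\rho) \;|\; \rho\text{ admissible, }\T(\rho)\leq C\} \\
\Sact_m&=\inf\{\Sact(\rho)\;|\; \rho\text{ admissible, supported on at most $m$ points}\}\:.
\end{aligned}\quad} \]
The condition~$\T\leq C$ is the {\em boundedness constraint}. By~\cite[Theorem~2.3]{continuum}, the first infimum is attained whenever the constraints can be met, and the same holds with~(C2).

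Throughout, $\|.\|$ is the operator norm, and $c$ stands for large constants which depend only on~$n$ and may change from line to line.

\subsection{Statement of Results} \label{sec12}
We begin with discrete space-times, the original setting of the conjecture.

\begin{Thm} \label{thmdisc}
Suppose that~$f\geq c$ and~$f<m\leq\exp(f^{1/4})$. Then
\[ \frac{1}{2n^3m}\;\leq\;\Sact_m\;\leq\;\frac{1}{2n^3m}\Big(1+c\,\frac{(\log m)^2}{\sqrt f}\Big) . \]
The upper bound is realized by a normalized counting measure, which satisfies~(C2) if~$n$ divides~$f$. If an admissible measure on at most~$m$ points has action at most~$(1+\varepsilon)/(2n^3m)$, then the pairs~$x\neq y$ contribute at most~$\varepsilon\,\Sact(\rho)$ to its action.
\end{Thm}

Our main theorem concerns general measures. We write~$C=\Lambda/f^2$. This is the natural scale, because~$\T\geq f^{-2}$ for all admissible measures (Lemma~\ref{lemmamom}).

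\begin{Thm}[Phase transition] \label{thmmain} \hfill
\begin{itemize}
\item[(i)] If $\displaystyle 1+\frac{1}{n^2}<\Lambda<\frac{2(n+1)^2}{n(2n+1)}$, then~$f^2\,\Sact_{\min}(\Lambda/f^2)$ stays between two positive constants as~$f\rightarrow\infty$.
\item[(ii)] If~$\Lambda\geq60$ and~$f\geq c$, then
\[ (c\Lambda)^{-f}\;\leq\;\Sact_{\min}(\Lambda/f^2)\;\leq\;\exp\big(-f^{1/10}/c\big)\:. \]
\end{itemize}
If~$n$ divides~$f$, the same statements hold under the identity constraint~(C2).
\end{Thm}

This yields a dichotomy which covers all values of~$C$.

\begin{Thm}[Structure of minimizers] \label{thmstruct}
Let~$f\geq c$ and~$\varepsilon=\exp(-f^{1/10}/c)$. Suppose that~$\rho$ minimizes~$\Sact$ under the constraints~$\T\leq C$ and~(C1), or under $\T\leq C$ and~(C2) with~$n$ dividing~$f$. If~$C\leq60/f^2$, then
\begin{equation} \label{noscale}
\int\Tr(x^2)\,d\rho(x)\leq8\:.
\end{equation}
If~$C\geq60/f^2$, then the following statements hold:
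\begin{itemize}
\item[(a)] The pairs~$(x,y)$ with~$\max_i|\lambda_i|-\min_i|\lambda_i|>\varepsilon\,|xy|$ contribute at most~$\varepsilon\,\T(\rho)$ to~$\T(\rho)$.
\item[(b)] Every Borel set~$X \subset \F$ with~$\int_X\Tr(x)\,d\rho\geq\frac12$ contains at least~$1/\varepsilon$ points whose mutual distances in the operator norm are at least~$1/c$.
\end{itemize}
\end{Thm}

Let us explain what this means for the conjectured emergence of Minkowski space. For a regularized Dirac sea, the quotient~$\|x\|/|\Tr(x)|$ is of the order of the Compton length divided by the regularization length (see~\cite{cfs}). It is therefore huge, whereas~\eqref{noscale} leaves no room for such a separation of scales. In the other phase, (a) says that the causal structure degenerates: up to errors smaller than any power of~$f$, all pairs of points are spacelike separated. Moreover, by~(b) space-time is not contained in a Lipschitz image of a cube~$[0,1]^d$, for any fixed~$d$, unless the Lipschitz constant grows faster than every power of~$f$. In this precise sense the conjecture fails for global minimizers. Our theorems make no statement on local minimizers or on other solutions of the Euler-Lagrange equations, which are the objects studied in the continuum limit~\cite{cfs}.

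Quantitative information on minimizers was so far available mainly for few particles. For prescribed eigenvalues and~$n=1$, Finster and Schiefeneder~\cite{support} showed that minimizers typically have singular support, and they estimated the minimal action for~$f=2$ (see also~\cite{sphere, bilyk}). The work closest to ours is that of Finster, Jonsson and Kilbertus~\cite{numerics}, who study~$\Sact_m$ numerically for~$f\leq4$ and analyze the limit~$f\rightarrow\infty$ for fixed~$m$. In that limit one can place the points in mutually orthogonal subspaces. Almost orthogonal subspaces are no longer sufficient once~$m$ reaches the order~$f^2$. Indeed, for~$n=1$ a probability measure on rank-one projections has action at least~$1/(f(f+1))$, the minimum being attained by the invariant measure (cf.~\cite[Theorem~1.8]{continuum}). The new effect is that a small indefinite perturbation of the projections removes this barrier.

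\subsection{A Criterion for Spacelike Separation}
In this chapter it suffices to carry out the constructions for~$n=1$. Namely, given a measure of spin dimension one on~$\C^{f'}$ with~$f'=\lfloor f/n\rfloor$, we push it forward by
\begin{equation} \label{tensor}
x\mapsto\Big(\frac1n\:x\otimes\1_{\C^n}\Big)\oplus0\:.
\end{equation}
This preserves~(C1), and it preserves~(C2) if~$n$ divides~$f$. Each eigenvalue of~$xy$ is divided by~$n^2$ and repeated~$n$ times. Hence~$\Sact$ is divided by~$n^3$, and~$\T$ is divided by~$n^2$.

For~$n=1$ and any vectors~$u,v$, the matrix~$x=uu^*-vv^*$ lies in~$\F$. Given a second such matrix~$y=u'u'^*-v'v'^*$, we set
\[ G=\begin{pmatrix}\la u,u'\ra&\la u,v'\ra\\ \la v,u'\ra&\la v,v'\ra\end{pmatrix} , \]
where the scalar product is anti-linear in its first argument.

\begin{Lemma} \label{lemmacrit}
Writing~$t_+=\max(t,0)$, we have
\begin{equation} \label{Lfac}
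\L(x,y)\leq\frac12\Big[\big(|G_{11}-\overline{G_{22}}|^2-|G_{12}-\overline{G_{21}}|^2\big)\big(|G_{11}+\overline{G_{22}}|^2-|G_{12}+\overline{G_{21}}|^2\big)\Big]_+ .
\end{equation}
In particular, $\L(x,y)=0$ and~$|xy|=2\,|\det G|$ provided that
\begin{equation} \label{crit}
|G_{11}-\overline{G_{22}}|\leq|G_{12}-\overline{G_{21}}|\qquad\text{and}\qquad|G_{12}+\overline{G_{21}}|\leq|G_{11}+\overline{G_{22}}|\:.
\end{equation}
In both statements, $G$ may first be multiplied by a phase.
\end{Lemma}
\begin{proof}
The numbers~$\lambda_1,\lambda_2$ are the eigenvalues of~$SGSG^*$ with~$S=\text{diag}(1,-1)$. Their sum is~$t=|G_{11}|^2+|G_{22}|^2-|G_{12}|^2-|G_{21}|^2$, and their product is~$|\det G|^2$. So they are either complex conjugate or real of the same sign, and $2\L=(t^2-4|\det G|^2)_+$. This expression does not see the phase of~$G$. The two factors in~\eqref{Lfac} equal~$t\mp2\re\det G$, and their product is at least~$t^2-4|\det G|^2$.
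\end{proof}

The mechanism behind our constructions can be read off from~\eqref{crit}. For real vectors, the trace constraint forces the symmetric kernel~$G_{11}-G_{22}$ to be of order one on the diagonal. Off the diagonal, it can be made of order~$f^{-1/2}$. It then suffices to add an anti-symmetric kernel~$G_{12}-G_{21}$ of the same small order which stays {\em away from zero}. On~$m$ points, this can be done in a dimension which is only a power of~$\log m$.

In the next two sections we set~$g=\lfloor f/2\rfloor$ and regard~$\C^g=\R^{2g}$ as a subspace of~$\R^f\subset\C^f$, with the real scalar product~$a\cdot a'=\re\la a,a'\ra_{\C^g}$. Thus~$a$ and~$ia$ are two orthogonal {\em real} vectors, and~$G$ is a real matrix.

\subsection{The Minimal Action in Discrete Space-Time}
We obtain the anti-symmetric kernel by random sampling from a Fourier series. This device goes back to Bourgain's work on sums of sines~\cite{bourgain}.

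\begin{proof}[Proof of Theorem~\ref{thmdisc}]
Write the non-trivial eigenvalues of~$x \in \F$ as~$a_1,\ldots,a_n$ and $-b_1,\ldots,-b_n$ with~$a_i,b_j\geq0$. By Jensen's inequality,
\[ \L(x,x)\geq\frac1{2n}\sum_{i,j=1}^n(a_i^2-b_j^2)^2\geq\frac1{2n}\sum_{i,j=1}^n(a_i-b_j)^4\geq\frac{\Tr(x)^4}{2n^3}\:. \]
For an admissible measure~$\rho=\sum_{j=1}^m\rho_j\,\delta_{x_j}$ we have
\[ \sum_j\rho_j^2\,\Tr(x_j)^4\geq\frac1m\Big(\sum_j\rho_j\Tr(x_j)^2\Big)^2\geq\frac1m\:. \]
So the diagonal alone contributes at least~$1/(2n^3m)$ to the action. This proves the lower bound and the last statement.

For the upper bound we may assume by~\eqref{tensor} that~$n=1$, $m>f$ and~$L:=\log m\leq cf^{1/4}$. Let~$I=\{p\in\Z\:|\:0<p<m/2\}$, so that~$|I|\geq g$. The angle~$\theta$ ranges over the multiples of~$2\pi/m$ in~$[0,2\pi)$. On this set,
\[ \sgn(\sin\theta)=\sum_{p\in I}\kappa_p\sin(p\theta)\qquad\text{with}\qquad \kappa_p=\frac4m\sum_{j\in I}\sin\frac{2\pi pj}{m}\:. \]
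Summing the geometric series gives~$|\kappa_p|\leq2/p$, and thus~$W:=\sum_p|\kappa_p|\leq4L$. We draw~$N$ frequencies independently with probabilities~$|\kappa_p|/W$ and average the functions~$W\sgn(\kappa_p)\sin(p\theta)$. By Hoeffding's inequality, the probability that this average deviates from~$\sgn(\sin\theta)$ by more than~$\frac12$ for some~$\theta$ is at most~$2m\exp(-N/(8W^2))$. This is less than one for some~$N\leq cL^3$. Hence there are real numbers~$w_p$, supported on a set~$\Gamma_0\subset I$ with~$|\Gamma_0|\leq cL^3\leq g$, such that
\begin{equation} \label{sines}
\sum_p|w_p|\leq4L\qquad\text{and}\qquad\Big|\sum_pw_p\sin(p\theta)\Big|\geq\frac12\quad\text{for }\theta\neq0,\pi\:.
\end{equation}

Next, $|\sum_{p\in I}\cos(p\theta)|\leq1$ for~$\theta\neq0$. Hoeffding's inequality also holds for sampling without replacement~\cite[Theorem~4]{hoeffding}. It yields a subset of~$I$ with~$g$ elements over which all these cosine sums are bounded by~$c\sqrt{fL}$. Exchanging at most~$|\Gamma_0|$ elements, we obtain a set~$\Gamma\supset\Gamma_0$ with~$|\Gamma|=g$ such that
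\[ z(\theta):=\frac{f-2g}{f}+\frac2f\sum_{p\in\Gamma}\cos(p\theta)\quad\text{satisfies}\quad|z(\theta)|\leq h:=c\,\Big(\sqrt{\frac Lf}+\frac{L^3}f\Big)\quad\text{for }\theta\neq0\:. \]
For~$p\in\Gamma$, choose real~$A_p,B_p$ with~$A_p^2-B_p^2=2/f$ and~$A_pB_p=hw_p$. We define
\[ u_\theta=(A_p\,e^{ip\theta})_{p\in\Gamma}\:,\qquad v_\theta=(iB_p\,e^{ip\theta})_{p\in\Gamma}\qquad\text{in }\C^g=\R^{2g}\:. \]
If~$f$ is odd, we give~$u_\theta$ the last component~$f^{-1/2}$. Let~$\rho$ be the normalized counting measure on the matrices~$u_\theta u_\theta^T-v_\theta v_\theta^T$. The functions~$1$, $\cos(p\theta)$, $\sin(p\theta)$ with~$p \in I$ are orthogonal, so~(C2) holds.

For two points whose angles differ by~$\theta$,
\[ G_{11}-G_{22}=z(\theta)\:,\qquad G_{21}=-G_{12}=h\sum_pw_p\sin(p\theta)\:. \]
By~\eqref{sines} and~\eqref{crit}, they are spacelike separated unless~$\theta\in\{0,\pi\}$. Since~$B_p^2\leq h|w_p|$, we also have~$|G_{11}+G_{22}|\leq1+8hL$. Applying~\eqref{Lfac} for~$\theta=0$ and~$\theta=\pi$, we conclude that
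\[ \Sact(\rho)\leq\frac{(1+h^2)(1+8hL)^2}{2m}\:. \]
Finally, $hL\leq cL^2/\sqrt f\leq c$, which gives the result.
\end{proof}

\subsection{Almost Totally Spacelike Measures with Bounded Constraint} \label{sec15}
The harder task is to keep~$\T$ within a constant factor of its minimum. In the above construction the amplitude~$h$ is much larger than~$f^{-1/2}$, because it has to dominate the largest scalar product of very many vectors. We now arrange that large scalar products occur only within a polynomial number of groups of points, and we raise the amplitude only within each group.

\begin{Prp} \label{prpmain}
For~$n=1$ and all sufficiently large~$f$, there is a finitely supported probability measure satisfying~(C2) with
\[ \T(\rho)\leq\frac{59.9}{f^2}\qquad\text{and}\qquad\Sact(\rho)\leq\exp\big(-f^{1/10}/c\big)\:. \]
\end{Prp}

Three ingredients are borrowed from other fields: graphs of polynomials as sets with small intersections~\cite{NW}, random dimension reduction~\cite{JL}, and a kernel on a tree resembling the factorizations of the greater-than matrix (cf.~\cite{alon}).

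\begin{proof}
Let~$q$ be the smallest prime with~$q^2\geq f$. By the prime number theorem, $q^2/f\rightarrow1$. We set
\[ h=\frac qf\:,\qquad L=\lfloor q^{1/5}\rfloor\:,\qquad A=\sqrt{qL}\:,\qquad\gamma=\frac76\:. \]

{\em Step 1: The measure.} We label the standard basis~$(\delta_w)$ of~$\R^f$ by a subset~$\Omega\subset{\mathbb{F}}_q^2$. We choose independently and uniformly a polynomial~$P$ over~${\mathbb{F}}_q$ of degree at most two, signs~$\sigma\in\{\pm1\}^\Omega$ and a word~$s\in(\Z/3\Z)^L$. Let
\[ b=\sqrt h\sum_{w\in\Omega\,\cap\,\text{graph}(P)}\sigma_w\,\delta_w\;\in\;\R^f\:. \]
In an auxiliary finite-dimensional complex Hilbert space we form the vector
\[ \hat a=\sqrt{\gamma h}\;\big(\phi+\sqrt{A-1}\;\phi_P\big)\otimes\sum_{j=1}^L\zeta^{s_j}\,\psi_{s_1\cdots s_{j-1}}\:,\qquad\zeta=e^{2\pi i/3}\:. \]
Here~$\phi$ and the~$\phi_P$ are orthonormal, and so are the vectors~$\psi$, which are indexed by the words of length less than~$L$. For large~$f$,
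\begin{equation} \label{norms}
|b|^2\leq hq\leq2\qquad\text{and}\qquad|\hat a|^2=\gamma hAL\leq\frac2L\:.
\end{equation}
Let~$\Phi$ be a linear map from the auxiliary space to~$\C^g$ whose matrix entries are independent centered complex Gaussians of variance~$1/g$, independent of~$(P,\sigma,s)$. We set
\[ a=\Phi\hat a\:,\qquad u=b+a\:,\qquad v=ia\:,\qquad x=uu^T-vv^T\:. \]
For fixed~$\Phi$, let~$\rho_\Phi$ be the distribution of~$x$.

{\em Step 2: The identity constraint.} Fix~$\Phi$. Each~$w$ lies on the graph of~$P$ with probability~$1/q$, so~$\E\,bb^T=(h/q)\,\1=\1/f$. The symmetry~$\sigma\rightarrow-\sigma$ gives~$\E\,ba^T=0$. For~$\xi\in\C^g$,
\[ (\xi\cdot a)^2-(\xi\cdot ia)^2=\re\big(\la\xi,a\ra_{\C^g}^2\big)\qquad\text{and}\qquad\la\xi,a\ra_{\C^g}=\sum_j\zeta^{s_j}\,\xi_j\:, \]
where~$\xi_j$ depends only on~$P$ and~$s_1,\ldots,s_{j-1}$. As~$\E\,\zeta^{s_j}=\E\,\zeta^{2s_j}=0$, the square of this sum has mean zero. Hence every~$\rho_\Phi$ satisfies~(C2).

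{\em Step 3: The matrix~$G$.} From now on, probabilities refer to~$\Phi$ and two independent samples~$(P,\sigma,s)$ and~$(P',\sigma',s')$, which define the points~$x$ and~$y$. We set
\[ z=\frac{b\cdot b'}h\in\Z\:,\qquad Y=\begin{cases}1&\text{if }P\neq P'\\A&\text{if }P=P'\:.\end{cases} \]
If~$P\neq P'$, the graphs have at most two common points, so~$|z|\leq2$. In any case~$z$ is a sum of at most~$q$ independent signs, so~$|z|>A$ has probability at most~$2e^{-L/2}$.

If~$s\neq s'$, let~$k$ be the length of their longest common initial segment. Each value~$k<L$ has probability~$\frac23\,3^{-k}$. In the scalar product of the two sums over~$j$, each of the first~$k$ terms gives one, the next gives~$\zeta^{\pm1}$, and the others vanish. Therefore
\[ \la\hat a,\hat a'\ra=h\,(\alpha+i\beta)\qquad\text{with}\qquad\alpha=\gamma Y\Big(k-\frac12\Big)\:,\quad\beta=\pm\frac{\sqrt3}2\,\gamma Y\:. \]
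We thus write
\[ G=h\,(G^0+R)\qquad\text{with}\qquad G^0=\begin{pmatrix}z+\alpha&-\beta\\ \beta&\alpha\end{pmatrix} . \]
Up to signs, each entry of~$hR$ is a sum of at most three of the following terms: the real or imaginary part of~$\la a,a'\ra_{\C^g}-\la\hat a,\hat a'\ra$, and the products $b\cdot a'$, $a\cdot b'$, $b\cdot ia'$, $ia\cdot b'$.

Let~$\eta\in(0,\frac1{200})$ be a small absolute constant, to be fixed in Step~5; the constants~$c$ may depend on it. We condition on the two samples and note that~$gh^2\rightarrow\frac12$. By~\eqref{norms}, the four products are centered Gaussians of variance at most~$2/(gL)$. So each of them exceeds~$\eta h/3$ in modulus with probability at most~$2e^{-L/c}$. Moreover, $\la a,a'\ra_{\C^g}$ is an average of~$g$ independent products of Gaussians, each with mean~$\la\hat a,\hat a'\ra$ and sub-exponential norm at most~$c/L$. By Bernstein's inequality~\cite[Section~2.8]{vershynin}, it deviates from its mean by more than~$\eta h/3$ with probability at most~$4\exp(-g\,(hL)^2/c)\leq4e^{-L^2/c}$. We conclude that the event
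\[ {\mathscr{G}}=\big\{s\neq s',\;\;|z|\leq A,\;\;|R_{ij}|\leq\eta\text{ for all }i,j\big\} \]
fails with probability at most~$c\,e^{-L/c}$.

{\em Step 4: The action.} On~${\mathscr{G}}$ we have~$|z|\leq2Y$. Since~$\sqrt3\,\gamma>2.02$,
\[ \frac{|G_{11}-G_{22}|}h\leq2Y+2\eta\leq\sqrt3\,\gamma Y-2\eta\leq\frac{|G_{12}-G_{21}|}h\:. \]
Next, $|z+2\alpha|=|z+\frac76Y(2k-1)|\geq\frac16$. For~$Y=1$ this holds because~$z\in\{0,\pm1,\pm2\}$, and for~$Y=A$ because~$|z|\leq A$. Hence
\[ \frac{|G_{12}+G_{21}|}h\leq2\eta\leq\frac16-2\eta\leq\frac{|G_{11}+G_{22}|}h\:. \]
By Lemma~\ref{lemmacrit}, $\L(x,y)=0$ and~$|xy|=2\,|\det G|$ on~${\mathscr{G}}$.

On the complement we use~$\L\leq|xy|^2\leq4\|x\|^2\|y\|^2$. By~\eqref{norms}, the eighth moment of~$\|x\|\leq|u|^2+|v|^2$ is bounded uniformly in~$f$. The Schwarz inequality gives
\begin{equation} \label{Sbound}
\E\,\Sact(\rho_\Phi)\leq\E\big(|xy|^2\,1_{{\mathscr{G}}^c}\big)\leq c\,e^{-L/c}\:.
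\end{equation}

{\em Step 5: The constraint.} We have~$\det G^0=\alpha^2+\beta^2+\alpha z$. The event~$P=P'$ has probability~$q^{-3}$ and is independent of~$k$. Its intersection with~${\mathscr{G}}$ therefore contributes at most~$cA^4/q^3=cL^2/q=o(1)$ to the mean of~$\det(G^0+R)^2$.

On~${\mathscr{G}}\cap\{P\neq P'\}$ we have~$\det(G^0+R)^2=(\det G^0)^2+O(\eta\,(1+k)^3)$, with an absolute implied constant. Given~$P$ and~$P'$, the variable~$z$ is symmetric and independent of~$k$, and~$\E z^2=f/q^2\leq1$. Thus the mean of~$(\det G^0)^2$, restricted to the event~$\{P\neq P',\,s\neq s'\}$, is at most
\[ \sum_{k=0}^\infty\frac23\,3^{-k}\Big(\gamma^4\,(k^2-k+1)^2+\gamma^2\,\big(k-\tfrac12\big)^2\Big)=\frac{15}2\,\gamma^4+\frac34\,\gamma^2\:. \]
Together with~\eqref{Sbound} and~$h^4f^2\rightarrow1$, this yields
\[ f^2\;\E\,\T(\rho_\Phi)\leq30\gamma^4+3\gamma^2+O(\eta)+o(1)\:. \]
As~$30\gamma^4+3\gamma^2<59.7$, we can fix~$\eta$ such that the right side is at most~$59.8$ for large~$f$. By Markov's inequality, $\T(\rho_\Phi)\leq59.9/f^2$ with probability at least~$1/599$, while~$\Sact(\rho_\Phi)$ exceeds~$1000$ times its mean with probability at most~$1/1000$. So some~$\Phi$ has both required properties.
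\end{proof}

\section{Lower Bounds for the Action} \label{sec2}
In this chapter~$n$ is arbitrary.

\subsection{Estimates for the Second Moments}
The following inequalities are of the type of the Welch bounds~\cite{welch}; compare also~\cite[Lemma~1.10]{continuum}.

\begin{Lemma} \label{lemmamom}
Every admissible measure with~$\T<\infty$ satisfies
\begin{gather}
\int\Tr(x^2)\,d\rho\leq f\sqrt{\T}\:,\qquad\qquad\T\geq\frac1{f^2}\:, \label{mom1} \\
\Sact+\frac{2n+1}{2n}\:\T\;\geq\;\frac{(1+1/n)^2}{f(f+1)}\:. \label{mom2}
\end{gather}
\end{Lemma}
\begin{proof}
The Hermitian matrices form a real Hilbert space of dimension~$f^2$. On this space, the positive operator~$y\mapsto\int x\,\Tr(xy)\,d\rho(x)$ has trace~$\int\Tr(x^2)\,d\rho$, and its squared Hilbert-Schmidt norm is~$\iint\Tr(xy)^2\leq\T$. Applying this to the restrictions of~$\rho$ to bounded sets gives the first inequality. The second follows from
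\[ \sqrt\T\geq\iint\Tr(xy)\,d\rho\,d\rho=\Tr\Big(\Big(\int x\,d\rho\Big)^2\Big)\geq\frac1f\:. \]

Let~$M_\pm$ be the restrictions of~$\int x\otimes x\,d\rho$ to the symmetric and the anti-symmetric tensors. Then
\[ 2\Tr(M_+^2)=\iint\Big(\Tr(xy)^2+\Tr\big((xy)^2\big)\Big)\,d\rho\,d\rho\leq\T+\Big(\Sact+\frac\T{2n}\Big) . \]
Since~$\Tr(x^2)\geq\Tr(x)^2/n$ on~$\F$, we also have $2\Tr(M_+)=\int(\Tr(x)^2+\Tr(x^2))\,d\rho\geq1+1/n$. Now~\eqref{mom2} follows from~$\Tr(M_+)^2\leq\frac12f(f+1)\,\Tr(M_+^2)$.
\end{proof}

\subsection{Common Approximate Eigenvectors}
For~$0\neq x\in\F$, let~$\nu_1,\ldots,\nu_{2n}$ be its non-zero eigenvalues, filled up with zeros. We set
\begin{equation} \label{ddef}
d_x=1-\frac{\min_i|\nu_i|}{\|x\|}\in[0,1]\:,\qquad\text{so that}\qquad|\Tr(x)|\leq n\,\|x\|\,d_x\:.
\end{equation}
With~$\eta=1/(24n^2)$, let~$N(x)$ be the set of unit vectors~$u\in\C^f$ such that
\[ \big|\,xu\mp\|x\|\,u\,\big|\leq\eta\,\|x\|\,d_x\qquad\text{for one of the two signs.} \]
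We denote the normalized volume measure on the unit sphere of~$\C^f$ by~$\mu$.

\begin{Lemma} \label{lemmaN}
We have~$\mu(N(x))\geq c^{-f}\,d_x^{\,2(f-n)}$. If~$N(x)\cap N(y)\neq\varnothing$, then
\begin{equation} \label{Llower}
\L(x,y)\geq\frac1{8n^3}\;\|x\|^2\,d_x\;\|y\|^2\,d_y\:.
\end{equation}
\end{Lemma}
\begin{proof}
Multiplying by real numbers, we can arrange that~$\|x\|=\|y\|=1$, and we may choose the signs of~$x$ and~$y$ freely.

For the first claim, let~$1$ be an eigenvalue of~$x$, and choose an eigenvector basis with decreasing eigenvalues. The first~$n$ eigenvalues lie in~$[1-d_x,1]$. Hence~$N(x)$ contains all unit vectors with~$|u_i|^2\leq\eta^2/(4f)$ for~$2\leq i\leq n$ and~$|u_i|^2\leq\eta^2d_x^2/(4f)$ for~$i>n$. Under~$\mu$, the vector~$(|u_i|^2)$ is uniformly distributed on the simplex. So this set has measure~$(f-1)!\,(\eta^2/(4f))^{f-1}\,d_x^{\,2(f-n)}$, which proves the claim.

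For the second claim we use a theorem of Davies and Simon~\cite[Theorem~1]{davies}: if~$T$ is a contraction on~$\C^k$ and~$|u|=1$, then
\[ \text{dist}\big(1,\text{spec}\,T\big)\leq\cot\Big(\frac\pi{4k}\Big)\,|Tu-u|\leq2k\,|Tu-u|\:. \]
Let~$u\in N(x)\cap N(y)$ and~$d=d_x+d_y$. After adjusting the signs, $|xyu-u|\leq\eta d$. The space spanned by~$u$ and the image of~$x$ is invariant under~$xy$ and has dimension at most~$3n$. Therefore
\[ \max_i|\lambda_i|\geq1-6n\eta d=1-\frac d{4n}\:. \]
On the other hand, taking exterior powers gives
\[ \prod_i|\lambda_i|\leq\|\wedge^{2n}x\|\;\|\wedge^{2n}y\|\leq(1-d_x)(1-d_y)\leq\Big(1-\frac d{2n}\Big)^{2n} , \]
so that~$\min_i|\lambda_i|\leq1-d/(2n)$. Hence~$\L(x,y)\geq\frac1{2n}\,(\frac d{4n})^2$, and~$d^2\geq4d_xd_y$ gives~\eqref{Llower}.
\end{proof}

\begin{Prp} \label{prplower}
Every admissible measure has positive action, and
\begin{equation} \label{lower}
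\Sact\geq c^{-f}\,\big(f^2\,\T\big)^{-\frac{f-n-1}2}\:.
\end{equation}
If~$f=2n$, then moreover~$\Sact_m\geq c^{-1}\,m^{-\frac{n-1}n}$.
\end{Prp}
\begin{proof}
Let~$k=f-n$ and~$J_p=\int\|x\|^2\,d_x^{\,p}\,d\rho$, where we integrate over the points with~$d_x>0$. By~\eqref{Llower}, for any two such points
\[ \L(x,y)\geq\frac1{8n^3}\int\varphi_x\,\varphi_y\:d\mu\qquad\text{with}\qquad\varphi_x=\frac{\|x\|^2\,d_x}{\sqrt{\mu(N(x))}}\;1_{N(x)}\:. \]
We integrate over~$x$ and~$y$ and apply Jensen's inequality for~$\mu$ to obtain
\begin{equation} \label{SJ}
\Sact\geq\frac1{8n^3}\Big(\int\|x\|^2\,d_x\,\sqrt{\mu(N(x))}\;d\rho\Big)^2\geq c^{-f}\,J_{k+1}^2\:.
\end{equation}
By~(C1) and~\eqref{ddef}, $J_2\geq n^{-2}$. In particular, $\Sact>0$. H\"older's inequality gives~$J_2^{k+1}\leq J_{k+1}^2\,J_0^{k-1}$, and~$J_0\leq f\sqrt\T$ by~\eqref{mom1}. This proves~\eqref{lower}.

For a measure on at most~$m$ points, applying~\eqref{Llower} on the diagonal gives~$J_1^2\leq8n^3m\,\Sact$. If~$k=n$, H\"older's inequality and~\eqref{SJ} yield $J_2^{2n}\leq J_{n+1}^2\,J_1^{2(n-1)}\leq c\,m^{n-1}\,\Sact^n$.
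\end{proof}

\subsection{Proofs of the Main Theorems}
\begin{proof}[Proof of Theorem~\ref{thmmain}]
The lower bound in~(i) follows from~\eqref{mom2}. For the upper bound, take the unitarily invariant measure on the matrices~$\pi/n$, where~$\pi$ runs over the orthogonal projections of rank~$n$. It satisfies~(C2), and~$|xy|=\Tr(xy)$ on its support. By Schur's lemma the operators~$M_\pm$ are multiples of the identity, with traces~$(1\pm1/n)/2$. Therefore
\[ \Sact\leq\T=\Tr(M_+^2)+\Tr(M_-^2)=\frac{(1+1/n)^2}{2f(f+1)}+\frac{(1-1/n)^2}{2f(f-1)}=\frac{1+n^{-2}+o(1)}{f^2}\:. \]

The lower bound in~(ii) follows from~\eqref{lower}. For the upper bound we apply Proposition~\ref{prpmain} in dimension~$f'=\lfloor f/n\rfloor$ and use~\eqref{tensor}. The resulting measure satisfies~$\T\leq59.9/(nf')^2\leq60/f^2$ for~$f\geq c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmstruct}]
The inequality~\eqref{noscale} is a consequence of~\eqref{mom1}. Now let~$C\geq60/f^2$, so that~$\Sact(\rho)\leq\exp(-f^{1/10}/c)$. For the pairs in~(a) we have~$|xy|^2\leq2n\,\varepsilon^{-2}\L(x,y)$. By~\eqref{mom1}, their contribution to~$\T$ is at most~$2n\,\varepsilon^{-2}f^2\,\Sact\,\T$. This is at most~$\varepsilon\T$ if the constant in the definition of~$\varepsilon$ is large enough.

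To prove~(b), let~$X'=\{x\in X\:|\:\Tr(x)\geq\frac14\}$. Then~$\int_{X'}\Tr(x)\,d\rho\geq\frac14$, and thus $\int_{X'}\Tr(x)^2\,d\rho\geq\frac1{16}$. Set~$r=\eta/(8n)$ and choose a maximal $r$-separated subset of~$X'$. We may assume that it is finite, say~$\{z_1,\ldots,z_K\}$. We divide~$X'$ into Borel sets~$X_j$ lying within distance~$r$ of~$z_j$. Let~$u_j$ be a unit vector with~$z_ju_j=\pm\|z_j\|u_j$. For~$x\in X_j$, \eqref{ddef} gives
\[ \big|\,xu_j\mp\|x\|\,u_j\big|\leq2r\leq\eta\,\|x\|\,d_x\:, \]
so that~$u_j\in N(x)$. By~\eqref{Llower} and~\eqref{ddef}, $\L(x,y)\geq\Tr(x)^2\Tr(y)^2/c$ on~$X_j\times X_j$. Hence
\[ c\,\Sact\geq\sum_{j=1}^K\Big(\int_{X_j}\Tr(x)^2\,d\rho\Big)^2\geq\frac1{256\,K}\:, \]
which implies~$K\geq1/\varepsilon$.
\end{proof}

\section{The Minimal Action for a Fixed Number of Particles} \label{sec3}
\subsection{Statement of Results}
We now keep~$n$ and~$f$ fixed and let~$C$ or~$m$ tend to infinity. In this chapter only the trace constraint~(C1) is imposed.

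\begin{Thm} \label{thminf}
The infimum of the action over all admissible measures is
\[ \inf\Sact=\lim_{C\rightarrow\infty}\Sact_{\min}(C)=\lim_{m\rightarrow\infty}\Sact_m=\begin{cases}1/8&\text{if $n=1$ and $f=2$}\\0&\text{otherwise.}\end{cases} \]
It is never attained.
\end{Thm}

\begin{Thm} \label{thmrate}
If~$f=2n$, then for large~$C$ and~$m$, up to factors bounded above and below in terms of~$n$,
\[ \Sact_{\min}(C)\asymp C^{-\frac{n-1}2}\qquad\text{and}\qquad\Sact_m\asymp m^{-\frac{n-1}n}\:. \]
\end{Thm}

The vanishing of the infimum for~$n=2$ is due to Finster~\cite[Example~2.9]{continuum}. In~\cite{numerics} it is conjectured that for~$(n,f)=(1,2)$ and~$(2,4)$ the minimizers for large~$m$ are {\em discrete Dirac spheres}, formed by equally spaced points on a sphere of dimension two or four. In the first case, these correspond to optimal packings of~$S^2$ by~$m$ equal caps of radius~$R$ and have action~$1/(2m\sin^2R)$. The packing density tends to~$\pi/\sqrt{12}$, so this action tends to~$\sqrt3/(4\pi)\approx0.138$. Theorem~\ref{thminf} therefore disproves the conjecture for~$(1,2)$. For~$(2,4)$, Theorem~\ref{thmrate} shows that the rate~$m^{-1/2}$ of the discrete Dirac spheres cannot be improved.

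\subsection{Space-Times from Division Algebras}
We use the lattices with non-vanishing determinant known from coding theory~\cite{elia}.

\begin{proof}[Proof of Theorem~\ref{thmrate}]
The lower bounds are contained in Proposition~\ref{prplower}. For every~$n$ there is a central division algebra of degree~$n$ over~${\mathbb{Q}}(i)$. A $\Z[i]$-order~${\mathscr{O}}$ in this algebra embeds as a lattice of full real rank~$2n^2$ in the complex $n\times n$-matrices. The determinant of a non-zero element is its reduced norm, hence a non-zero Gaussian integer (see~\cite{reiner, elia}).

For large~$K$, there are~$m\asymp K^{2n^2}$ matrices~$A\in K^{-1}{\mathscr{O}}$ with~$\|A\|\leq\frac12$. For two different ones, $\|A-B\|\leq1$ and~$|\det(A-B)|\geq K^{-n}$. So all singular values of~$A-B$ are at least~$K^{-n}$. The map~$(v,w)\mapsto w-Bv$ has norm at most~$\sqrt2$ and vanishes on the graph of~$B$. Thus a unit vector~$(v,Av)\in\C^{2n}$ has distance at least~$K^{-n}|v|/\sqrt2\geq K^{-n}/2$ from this graph. Setting~$\tau=2K^n$, we conclude that all principal angles between the two graphs satisfy~$\tau\sin\theta\geq1$.

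Let~$\xi_A$ be the reflection which is~$+1$ on the graph of~$A$ and~$-1$ on its orthogonal complement. The matrix~$x_A=(\1+\tau\xi_A)/(2n)$ lies in~$\F$ and has trace one. Given~$A\neq B$, the space~$\C^{2n}$ splits into~$n$ planes invariant under~$\xi_A$ and~$\xi_B$, one for each principal angle~$\theta$. On such a plane, $(\1+\tau\xi_A)(\1+\tau\xi_B)$ has determinant~$(\tau^2-1)^2$ and trace~$2(1+\tau^2\cos2\theta)$. Since~$|1+\tau^2\cos2\theta|\leq\tau^2-1$, both eigenvalues have modulus~$\tau^2-1$. Hence~$x_A$ and~$x_B$ are spacelike separated.

For the normalized counting measure on the points~$x_A$ we obtain
\[ m\asymp\tau^{2n}\:,\qquad\Sact=\frac{\L(x_A,x_A)}m\leq c\,\tau^{2-2n}\:,\qquad\T\leq c\,\tau^4\:. \]
This gives both upper bounds.
\end{proof}

\subsection{Three Particles in Spin Dimension One}
\begin{Lemma} \label{lemmathree}
For~$n=1$ and~$f=3$, there are finitely supported admissible measures of arbitrarily small action.
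\end{Lemma}
\begin{proof}
Let~$\omega(p,p')=\im(\overline pp')$. We first construct sets~$H_j\subset\Z[i]\times\Z$ of~$8^j$ elements such that
\begin{equation} \label{heis}
h'-h+\omega(p,p')\neq0\qquad\text{for all distinct }(p,h),(p',h')\in H_j\:.
\end{equation}
This is a digit construction in the spirit of Ruzsa~\cite{ruzsa}. The eight digits~$(p_0,h_0)$ are~$(0,0)$, $(0,2)$ and the elements of~$\{1,i,1+i\}\times\{1,3\}$. Starting from~$H_0=\{(0,0)\}$, we let~$H_{j+1}$ consist of the pairs
\[ \big(p_0+2p_1,\;h_0+4h_1-2\omega(p_0,p_1)\big)\qquad\text{with }(p_1,h_1)\in H_j\:. \]
If~$p_0\neq p_0'$, the left side of~\eqref{heis} is odd. If~$p_0=p_0'$, it equals~$h_0'-h_0+4(h_1'-h_1+\omega(p_1,p_1'))$. So~\eqref{heis} follows by induction, and so do the bounds~$|p|\leq2^{j+1}$ and~$|h|\leq c\,4^j$.

Fix~$j$ and let~$\delta\rightarrow0$. The error terms~$O(.)$ may depend on~$j$, but the constants~$c$ do not. Let~$w_0$ run over the points in the disc~$|w_0|\leq\frac14$ of a square lattice of spacing~$K4^j\delta$, where~$K$ is a large absolute constant. For~$l\in\{1,\ldots,4^j\}$ and~$(p,h)\in H_j$ we set~$w=w_0+\delta\,(l+ih)$ and
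\[ u=\big(\sqrt{1+\delta},\;\sqrt{1+\delta}\;w,\;\sqrt\delta\,p\big)\:,\qquad v=\big(-\overline w,\;1,\;\sqrt\delta\,p\big)\:. \]
This gives~$m\geq2^j\delta^{-2}/c$ pairs~$(u,v)$. For two of them,
\begin{align*}
G_{11}-\overline{G_{22}}&=\delta\,(1+\overline ww')+2i\delta\,\omega(p,p') \\
G_{12}-\overline{G_{21}}&=2\sqrt{1+\delta}\;(\overline w-\overline{w'})+2i\delta\,\omega(p,p')\:,
\end{align*}
while~$G_{12}+\overline{G_{21}}=O(\delta)$ and~$|G_{11}+\overline{G_{22}}|\geq1$. If~$w_0\neq w_0'$, then~\eqref{crit} holds by the choice of~$K$.

If~$w_0=w_0'$, the off-diagonal entries of~$G$ and the arguments of its diagonal entries are~$O(\delta)$. We multiply~$G$ by the phase~$1+O(\delta)$ which makes~$G_{11}G_{22}$ positive. Afterwards,
\begin{align*}
|G_{11}-\overline{G_{22}}|&=\big||G_{11}|-|G_{22}|\big|=\delta\,(1+|w_0|^2)+O(\delta^2) \\
|G_{12}-\overline{G_{21}}|&=2\delta\,\big|\,l-l'+i\,\big(h'-h+\omega(p,p')\big)\big|+O(\delta^2)\:.
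\end{align*}
For distinct pairs, the last Gaussian integer is non-zero by~\eqref{heis}. So~\eqref{crit} holds again for small~$\delta$.

The matrices~$x=(uu^*-vv^*)/(\delta(1+|w|^2))$ thus have trace one and are mutually spacelike separated. Since~$\L(x,x)\leq2\,\Tr(x)^2\|x\|^2\leq c\,\delta^{-2}$, their normalized counting measure has action at most~$c\,2^{-j}$.
\end{proof}

\subsection{Two Particles and Packings by Unequal Caps}
Let~$n=1$ and~$f=2$. In terms of the Pauli matrices, the elements of~$\F$ with trace one are~$x=\frac12(\1+\vec x\vec\sigma/s)$ with~$\vec x\in S^2$ and~$0<s\leq1$. For two such points, let~$\vartheta$ be the angle between the unit vectors. Computing the trace and the determinant of the product gives (cf.~\cite[Section~3.1]{numerics})
\begin{equation} \label{LD}
\L(x,x')=\frac{D_+}{8s^2s'^2}\qquad\text{with}\qquad D=s^2+s'^2+2ss'\cos\vartheta-\sin^2\vartheta\:.
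\end{equation}
We associate to~$x$ the closed cap~$B_x\subset S^2$ around~$\vec x$ whose angular radius~$r\leq\pi/3$ is determined by~$s=2\sin(r/2)$. Its area is~$|B_x|=\pi s^2$.

\begin{Lemma} \label{lemmacap}
If~$B_x\cap B_{x'}\neq\varnothing$, then~$\pi D\geq4\,|B_x\cap B_{x'}|$, with equality only for~$x=x'$.
\end{Lemma}
\begin{proof}
For~$\vartheta\leq|r-r'|$ the area is constant, whereas~$D$ decreases in~$\vartheta$. So we may assume that~$\vartheta>0$ and~$|r-r'|\leq\vartheta\leq r+r'$. Set~$r_0=(r+r')/2$, $s_0=2\sin(r_0/2)$ and~$v=\sin(\vartheta/2)$. The addition formulas give
\begin{equation} \label{Dform}
D=4\,(1-v^2)(s_0^2-v^2)+4\sin^2\Big(\frac{r-r'}4\Big)\,(4v^2-s_0^2)\:.
\end{equation}
Place both centers on the equator. A cap of radius~$r$ meets the circle at height~$z$, $|z|\leq\sin r$, in an arc of half-angle~$\ell(r,z)=\arccos(\cos r/\sqrt{1-z^2})\leq r$. This function is concave in~$r$, because~$\partial_r\ell=(1-z^2/\sin^2r)^{-1/2}$. Consequently,
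\begin{equation} \label{lens}
|B_x\cap B_{x'}|\;\leq\;a:=\int\big(2\ell(r_0,z)-\vartheta\big)_+\,dz\;\leq\;\pi s_0^2\,\Big(1-\frac\vartheta{2r_0}\Big) ,
\end{equation}
where~$a$ is the area of the intersection of two caps of equal radius~$r_0$.

Suppose first that~$\vartheta\leq r_0$, so that~$t:=2v/s_0\leq1$. We insert the bound $4\sin^2((r-r')/4)\leq4\sin^2(\vartheta/4)\leq\frac43v^2$ into~\eqref{Dform} and use~$\frac3\pi r_0\leq s_0\leq1$. This yields
\[ 4-\frac D{s_0^2}\leq t^2\Big(1+s_0^2\,\Big(\frac43-\frac7{12}\,t^2\Big)\Big)\leq\frac7{12}\,t^2(4-t^2)\leq\frac74\,t\leq\frac{7\pi}{12}\,\frac\vartheta{r_0}<\frac{2\vartheta}{r_0}\:. \]
Together with~\eqref{lens}, this is the claim.

If~$\vartheta\geq r_0$, the last term in~\eqref{Dform} is non-negative, and it suffices to prove
\begin{equation} \label{goal}
a<\pi\,(1-v^2)(s_0^2-v^2)\:.
\end{equation}
We fix~$\vartheta$ and vary~$r_0\in[\vartheta/2,\pi/3]$. The derivative of~$a$ with respect to~$\pi s_0^2$ is twice the fraction of one boundary circle lying in the other cap, namely~$\frac2\pi\arccos(\tan(\vartheta/2)/\tan r_0)$. It increases with~$r_0$, so~$a$ is convex in~$s_0^2$. The right side of~\eqref{goal} is affine in~$s_0^2$, and thus only the two endpoints need to be checked. For~$r_0=\vartheta/2$ we have~$a=0$ and~$s_0>v$. For~$r_0=\pi/3$, differentiating the integral in~\eqref{lens} gives
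\[ -\frac{da}{dv}=4\,\chi(v)\qquad\text{with}\qquad\chi(v)=\frac{\sqrt{3/4-v^2}}{1-v^2}\:. \]
Here~$a=\pi$ at~$v=0$, and~$a=0$ at~$v=\sqrt3/2$. Moreover, $\chi\leq1$ everywhere, and~$\chi\geq\sqrt3/2$ for~$v^2\leq2/3$. Hence
\begin{align*}
\frac a\pi&\leq1-\frac{2\sqrt3}\pi\,v<1-v\leq(1-v^2)^2&&\text{if }v\leq\tfrac35\:, \\
\frac a\pi&\leq\frac4\pi\Big(\frac{\sqrt3}2-v\Big)<\frac{32}{25}\Big(\frac78-v\Big)\leq\frac{64}{25}\,(1-v)^2\leq(1-v^2)^2&&\text{if }v\geq\tfrac35\:.
\end{align*}
This proves~\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thminf}]
Extending matrices by zero, we see from Theorem~\ref{thmrate} and Lemma~\ref{lemmathree} that the infimum and both limits vanish if~$(n,f)\neq(1,2)$. By Proposition~\ref{prplower}, the value zero is not attained.

Let~$n=1$ and~$f=2$. Given an admissible~$\rho$, let~$\tilde\rho$ be the push-forward of~$\Tr(x)^2\,d\rho$ under~$x\mapsto x/\Tr(x)$. It has mass at least one, and~$\Sact(\rho)\geq\Sact(\tilde\rho)$ by homogeneity. By~\eqref{LD} and Lemma~\ref{lemmacap},
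\begin{equation} \label{Lcap}
\L(x,x')\geq\frac\pi2\;\frac{|B_x\cap B_{x'}|}{|B_x|\,|B_{x'}|}\:.
\end{equation}
The function~$\varphi=\int|B_x|^{-1}\,1_{B_x}\,d\tilde\rho(x)$ has integral at least one over~$S^2$. Therefore
\[ \Sact(\rho)\geq\frac\pi2\int_{S^2}\varphi^2\geq\frac\pi2\cdot\frac1{4\pi}=\frac18\:. \]

Suppose that equality holds. Then~$\varphi$ is constant almost everywhere, and by continuity~\eqref{Lcap} is an equality for all pairs in the support of~$\tilde\rho$. By Lemma~\ref{lemmacap}, distinct points of the support have disjoint caps and satisfy~$D\leq0$. These countably many caps cover almost all of~$S^2$. Hence there is a sequence of caps whose distance to a fixed cap tends to zero. Passing to a limit, we obtain~$D\leq0$ for some~$r>0$, $r'\geq0$ and~$\vartheta=r+r'$. But then~$v<s_0\leq2v$, and~\eqref{Dform} gives~$D>0$, a contradiction.

It remains to approach the value~$1/8$. Writing~$s=\sin R$, we have
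\[ D=\big(\cos\vartheta-\cos(R+R')\big)\big(\cos\vartheta+\cos(R-R')\big)\:. \]
So two points are spacelike separated if~$R+R'\leq\vartheta\leq\pi-|R-R'|$. By Vitali's covering theorem, finitely many disjoint closed caps of radii less than~$\delta$ fill the open upper hemisphere up to an area~$\delta$. We add their antipodal images, and denote the centers and radii of all these caps by~$\vec x_i$ and~$R_i$. Any two of the caps are disjoint, and each is either disjoint from or equal to the antipode of the other. Hence the points with parameters~$\vec x_i$ and~$s_i=\sin R_i$ are mutually spacelike separated. Since~$\L(x_i,x_i)=1/(2s_i^2)$, choosing weights proportional to~$s_i^2$ gives
\[ \Sact=\frac1{2\sum_i\sin^2R_i}\:. \]
As~$\delta\rightarrow0$, the sum~$\pi\sum_i\sin^2R_i$ tends to the area~$4\pi$ of the sphere, and thus~$\Sact\rightarrow1/8$.
\end{proof}

\subsection{Remarks and Open Problems}
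Our results also bear on the question about Lagrange multipliers in~\cite[Section~2.5]{continuum}. If~$0\leq\nu\leq\exp(f^{1/10}/c)$ and~$f \geq c$, Theorem~\ref{thmmain} shows that every admissible minimizer of~$\T+\nu\Sact$ has~$\T\leq64/f^2$ and therefore satisfies~\eqref{noscale}. So this whole range of multipliers corresponds to the narrow window~$1\leq f^2\,\T\leq64$. The following questions remain open.
\begin{itemize}
\item[(A)] Is there a single critical value of~$\Lambda$ between the two regimes of Theorem~\ref{thmmain}? For~$n=2$ it would lie between~$9/5$ and~$60$.
\item[(B)] For fixed~$\Lambda\geq60$, the quantity~$-\log\Sact_{\min}$ lies between constant multiples of~$f^{1/10}$ and~$f$. What is the true exponent? Likewise, what is the largest range of~$m$ in which the asymptotics of Theorem~\ref{thmdisc} holds?
\item[(C)] At what rate does~$\Sact_{\min}(C)$ decay for fixed~$f>2n$?
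\item[(D)] Is there a natural additional constraint which excludes the measures of Section~\ref{sec15} and makes Lorentzian space-times globally optimal?
\end{itemize}

\end{document}
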